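\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Counterexample Families to the Dreyer--Pinlou--Valicov\\
Conjecture on Planar Digraphs of Given Digirth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau(D)$ be the least number of vertices whose deletion makes a digraph
$D$ acyclic, and let $c_g$ be the supremum of $\tau(D)/|V(D)|$ over planar
digraphs of digirth $g$. Dreyer, Pinlou and Valicov proved $c_g\le1/(g-2)$ and
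conjectured that every such digraph on $n$ vertices has
$\tau(D)\le((g+2)n-2g)/g^2$. We show that the conjecture fails for every
$g\ge5$; for $g=5$ twelve vertices suffice. For every $g\ge6$ it fails by an
amount linear in $n$. In particular, for odd $g\ge7$,
\[
 c_g\ge\frac{g-1}{g^2-3g+4}>\frac{g+2}{g^2},
\]
and our examples improve the known lower bound on $c_g$ for all $g\ge5$. They
are built by turning a planar digraph into a two-terminal gadget, placing the
gadget between two rungs of a ladder, and repeating. We also lower the upper
bound for all $g\ge4$, so that $(g+2)/g^2<c_g<1/(g-2)$ for every $g\ge6$.
\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} of a digraph $D$ is a set of vertices meeting all
directed cycles, and $\tau(D)$ is the least size of such a set. The
\emph{digirth} of $D$ is the length of a shortest directed cycle, or infinity
if there is none. Our digraphs have no loops or parallel arcs, and paths and
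cycles are directed unless stated otherwise. For $g\ge3$ put
\[
 c_g=\sup\bigl\{\tau(D)/|V(D)|: D\text{ is planar and has digirth }g\bigr\}.
\]
Finding $c_g$ is the directed counterpart of the problem of Albertson and
Berman on large induced forests in planar graphs \cite{AB}. Albertson asked
whether $c_3\le1/2$ (see \cite{KVW}), and Esperet, Lemoine and Maffray
\cite{ELM} asked for the extremal value at each digirth.

Knauer, Valicov and Wenger \cite{KVW} proved $c_g\ge1/(g-1)$. In the other
direction, Li and Mohar \cite{LM} obtained $c_4\le1/2$. For $g\ge6$, Golowich
and Rolnick \cite{GR} proved $c_g\le3/g$, and Esperet, Lemoine and Maffray
\cite{ELM} improved this to $2/g$.

In 2026, Dreyer, Pinlou and Valicov \cite{DPV} showed that $c_g\le1/(g-2)$.
They also gave constructions with $c_g\ge(g+2)/g^2$ for $g=6$ and $g\ge8$, and
with $c_7\ge2/11$. They proposed that the value reached by their examples for
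$g\ge12$ is the largest possible \cite[Section~1.2]{DPV}, that is, that every
planar digraph $D$ of order $n$ and digirth $g$ satisfies
\begin{equation}\label{eq:DPV}
 \tau(D)\le\frac{(g+2)n-2g}{g^2}.
\end{equation}
We call \eqref{eq:DPV} the Dreyer--Pinlou--Valicov conjecture. Our main result
shows that its leading coefficient is too small.

\begin{theorem}[Main theorem]\label{thm:main}
Put $\alpha_6=9$ and $N_6=40$, and for $g\ge7$ put
\[
 \alpha_g=\Bigl\lfloor\frac{g-1}2\Bigr\rfloor,\qquad N_g=(g-2)\alpha_g+1.
\]
For all $g\ge6$ and $k\ge1$ there is a planar digraph $M_k$ of digirth $g$ with
\[
 |V(M_k)|=g+kN_g,\qquad \tau(M_k)=1+k\alpha_g .
\]
Every $M_k$ violates \eqref{eq:DPV}, and
\[
 c_g\ge\frac{\alpha_g}{N_g}>\frac{g+2}{g^2}.
\]
\end{theorem}

At digirth five we obtain a $12$-vertex counterexample
(Proposition~\ref{prop:seed}) and the bound $c_5\ge3/11$
(Proposition~\ref{prop:five}). The first few values compare as follows.

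\begin{center}
\begin{tabular}{lccccc}
\toprule
digirth $g$ & $5$ & $6$ & $7$ & $8$ & $9$\\
\midrule
earlier lower bound on $c_g$ \cite{DPV,KVW} & $1/4$ & $2/9$ & $2/11$ & $5/32$ & $11/81$\\
conjectured upper bound $(g+2)/g^2$ & $7/25$ & $2/9$ & $9/49$ & $5/32$ & $11/81$\\
new lower bound & $3/11$ & $9/40$ & $3/16$ & $3/19$ & $4/29$\\
\bottomrule
\end{tabular}
\end{center}

A separate argument shows that $1/(g-2)$ is not the value of $c_g$ either.

\begin{theorem}\label{thm:upper}
Let $g\ge4$. Every planar digraph $D$ of digirth at least $g$ satisfies
\[
 |V(D)|\ge\Bigl(g-2+\frac1{g(4g+11)}\Bigr)\tau(D).
\]
\end{theorem}

The method behind Theorem~\ref{thm:main} is taken from Jung's counterexample to
the Albertson--Berman conjecture \cite{Jung}; see \cite{CGJ,Makarov} for other
counterexamples to that conjecture. Jung uses a gadget whose optimum changes by
one unit in a single terminal state, attaches it to selected edges of a small
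base graph, and reduces the global optimum to a problem on the base by a
transfer law. We follow this plan with a directed gadget that is attached to a
pair of disjoint arcs. It can become one unit cheaper only when both arcs lose
a vertex (Lemma~\ref{lem:profile}), and this gives a transfer law
(Theorem~\ref{thm:transfer}). Our base contains a ladder on which such
discounts never pay for themselves (Lemma~\ref{lem:ladder}). Each gadget
therefore contributes its full feedback number while borrowing two of its
vertices from the base. The resulting digraph can serve as a gadget in turn,
and iteration produces the family.

Two further ingredients have predecessors. Attaching a path to a pair of
single vertices is the inductive step of Knauer, Valicov and Wenger \cite{KVW}.
Our base digraphs are variants of the coatings of \cite{DPV}, in which
directed faces touch at vertices that other arcs bypass. What is new is that a
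long bypassed path can carry a ladder of gadgets.

\section{The two-terminal gadget}

Fix $g\ge5$ until Section~\ref{sec:upper}. Let $G$ be a planar digraph of
digirth at least $g$. A \emph{handle} of $G$ is a path $t\to w\to w'\to s$ in
which $w$ and $w'$ both have in-degree one and out-degree one in $G$. The
associated \emph{gadget} is
\[
 X=G-\{w,w'\},
\]
with terminals $s$ and $t$. For example, if $G$ is the directed $g$-cycle
$\vec C_g$, then $X$ is a path from $s$ to $t$ on $g-2$ vertices.

A \emph{slot} in a digraph is a pair $\{xy,x'y'\}$ of vertex-disjoint arcs. To
\emph{attach} $X$ to the slot is to add a disjoint copy of $X$ and the four
arcs
\[
 tx,\qquad tx',\qquad ys,\qquad y's.
\]
A vertex set \emph{covers} the slot if it meets both $\{x,y\}$ and
$\{x',y'\}$.

Let $X^+$ consist of two disjoint arcs $xy,x'y'$ with $X$ attached. For
$A\subseteq\{x,y,x',y'\}$ define the internal cost
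\[
 p(A)=\min\bigl\{|Y|:Y\subseteq V(X),\ X^+-(A\cup Y)\text{ is acyclic}\bigr\}.
\]

\begin{lemma}[Terminal profile]\label{lem:profile}
If $A$ does not cover the slot, then $p(A)=\tau(G)$. If it does, then
$p(A)\ge\tau(G)-1$. Moreover, some set of $\tau(G)$ vertices of $X$ meets every
cycle of $X$ and every path from $s$ to $t$ in $X$.
\end{lemma}

\begin{proof}
A cycle of $G$ either lies in $X$ or consists of the handle and a path from $s$
to $t$ in $X$. So a set $Y\subseteq V(X)$ meets all cycles and all such paths
of $X$ exactly when it is a feedback vertex set of $G$. Every cycle through $w$
or $w'$ contains $t$, and hence $G$ has a minimum feedback vertex set inside
$V(X)$. This proves the last assertion, and also $p(A)\le\tau(G)$ for all $A$.

If $A$ misses one of the two arcs, then that arc and $X$ span a copy of $G$ in
$X^+-A$, so $p(A)\ge\tau(G)$. In any case a set $Y$ attaining $p(A)$ meets all
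cycles of $X$. Then $Y\cup\{w\}$ is a feedback vertex set of $G$, so
$p(A)\ge\tau(G)-1$.
\end{proof}

\section{Selected-slot substitution}

Let $B$ be a plane digraph of digirth $g$. A set $Q$ of slots of $B$ is
\emph{facial} if each $\{xy,x'y'\}\in Q$ has a quadrilateral face of its own,
with vertices $x,y,y',x'$ in this cyclic order. Two slots may share an arc. For
each $\sigma\in Q$ choose a planar digraph $G_\sigma$ of digirth at least $g$
with a handle, and attach its gadget $X_\sigma$ to $\sigma$. We say that the
resulting digraph $D$ arises by \emph{substituting} the $G_\sigma$ into
$(B,Q)$. Its order is
\begin{equation}\label{eq:count}
 |V(D)|=|V(B)|+\sum_{\sigma\in Q}\bigl(|V(G_\sigma)|-2\bigr).
\end{equation}

\begin{lemma}[Planarity and digirth]\label{lem:planar}
If $Q$ is facial, then $D$ is planar and has digirth $g$.
\end{lemma}

\begin{proof}
In the face belonging to $\sigma$, draw $t$ next to the side $x'x$ and $s$ next
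to the side $yy'$. Draw the four attaching arcs, and add a temporary edge $st$
inside the hexagon $t,x,y,s,y',x'$. The underlying graph of $X_\sigma$ together
with an edge $st$ is a minor of the underlying graph of $G_\sigma$, so it is
planar. Gluing two planar graphs along an edge preserves planarity. Do this for
every slot and remove the temporary edges.

Cycles inside $B$ or inside one gadget have length at least $g$. Any other
cycle enters some $X_\sigma$ at $s$ and leaves it at $t$. Its segment from $s$
to $t$ forms a cycle of $G_\sigma$ with the handle, so this segment has at
least $g-2$ vertices. The vertex before $s$ is $y$ or $y'$, and the vertex
after $t$ is $x$ or $x'$. These two vertices are distinct, so the cycle has
length at least $g$. Finally, $D$ contains the $g$-cycles of $B$.
\end{proof}

For $S\subseteq V(B)$ let $e_Q(S)$ be the number of slots in $Q$ covered by
$S$, and put
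\[
 \beta(B,Q)=\min\bigl\{|S|-e_Q(S):S\text{ is a feedback vertex set of }B\bigr\}.
\]
The next statement is the directed analogue of the transfer law in \cite{Jung}.

\begin{theorem}[Selected-slot transfer law]\label{thm:transfer}
With the notation above,
\[
 \beta(B,Q)+\sum_{\sigma\in Q}\tau(G_\sigma)
 \;\le\;\tau(D)\;\le\;
 \tau(B)+\sum_{\sigma\in Q}\tau(G_\sigma).
\]
In particular, equality holds throughout when $\beta(B,Q)=\tau(B)$.
\end{theorem}

\begin{proof}
Let $F$ be a feedback vertex set of $D$. Then $S=F\cap V(B)$ is a feedback
vertex set of $B$. By Lemma~\ref{lem:profile}, the set $F$ has at least
$\tau(G_\sigma)$ vertices in $X_\sigma$ when $S$ does not cover $\sigma$, and
at least $\tau(G_\sigma)-1$ when it does. The gadgets are disjoint from $B$ and
from one another, so
\[
 |F|\ge|S|-e_Q(S)+\sum_{\sigma\in Q}\tau(G_\sigma).
\]

For the upper bound, take a minimum feedback vertex set of $B$ and, in each
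gadget, the set provided by the last assertion of Lemma~\ref{lem:profile}. A
cycle of $D$ lies in $B$, lies in a gadget, or crosses a gadget from $s$ to
$t$. In each case it meets the chosen vertices.
\end{proof}

\section{The ladder obstruction}\label{sec:base}

By \eqref{eq:count}, every slot saves two vertices. We therefore look for a
small base with many slots and with $\beta(B,Q)=\tau(B)$.

Put $q=\lfloor(g-1)/2\rfloor$, so that $q\ge2$. The digraph $B_g$ consists of a
cycle $C=v_1v_2\cdots v_gv_1$, a disjoint path $Z=z_1z_2\cdots z_{g-1}$, the
four arcs
\[
 v_gz_1,\qquad z_{g-1}v_1,\qquad v_qz_q,\qquad z_qv_{q+1},
\]
and the \emph{rungs}
\[
 \rho_i=z_iz_{2q+1-i}\qquad(1\le i\le q).
\]
The last rung $\rho_q$ is already an arc of $Z$. The rungs are pairwise
vertex-disjoint, and we select the $q-1$ slots
\[
 Q_g=\bigl\{\{\rho_i,\rho_{i+1}\}:1\le i<q\bigr\}.
\]

Draw the path $v_gz_1\cdots z_{g-1}v_1$ inside $C$. It divides the interior of
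$C$ into two regions. Draw $\rho_1,\dots,\rho_{q-1}$ as nested chords of the
region incident with the arc $v_gv_1$, and draw $v_qz_q$ and $z_qv_{q+1}$ in
the other region. This embeds $B_g$ in the plane with $Q_g$ facial; see
Figure~\ref{fig:base}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.05cm,y=.9cm,
  vx/.style={circle,draw,fill=white,minimum size=6mm,inner sep=0pt,font=\small},
  ar/.style={-{Latex[length=2mm]},line width=.5pt}]
  \fill[black!10] (1,-.8) rectangle (5,.8);
  \node[vx] (v1) at (-.6,-1.8) {$v_1$};
  \node[vx] (v2) at (3,-2.2) {$v_2$};
  \node[vx] (v3) at (7,-1.8) {$v_3$};
  \node[vx] (v4) at (7,1.8) {$v_4$};
  \node[vx] (v5) at (4.5,2.2) {$v_5$};
  \node[vx] (v6) at (2,2.2) {$v_6$};
  \node[vx] (v7) at (-.6,1.8) {$v_7$};
  \node[vx] (z1) at (1,.8) {$z_1$};
  \node[vx] (z2) at (3,.8) {$z_2$};
  \node[vx] (z3) at (5,.8) {$z_3$};
  \node[vx] (z4) at (5,-.8) {$z_4$};
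  \node[vx] (z5) at (3,-.8) {$z_5$};
  \node[vx] (z6) at (1,-.8) {$z_6$};
  \foreach \from/\dest in {v1/v2,v2/v3,v3/v4,v4/v5,v5/v6,v6/v7,v7/v1,
    z1/z2,z2/z3,z4/z5,z5/z6,v7/z1,z6/v1,v3/z3,z3/v4}
    \draw[ar] (\from)--(\dest);
  \foreach \from/\dest in {z1/z6,z2/z5,z3/z4}
    \draw[ar,line width=1.3pt] (\from)--(\dest);
\end{tikzpicture}
\caption{The base $B_7$. The three rungs are bold, and the faces of the two
selected slots are shaded.}
\label{fig:base}
\end{figure}

\begin{lemma}[Ladder obstruction]\label{lem:ladder}
The digraph $B_g$ has $2g-1$ vertices and digirth $g$, and
\[
 \beta(B_g,Q_g)=\tau(B_g)=2.
\]
\end{lemma}

\begin{proof}
Every arc between vertices of $Z$ increases the index, so every cycle meets
$C$. Each of the paths $P=v_1\cdots v_q$ and $P'=v_{q+1}\cdots v_g$ can be
entered only at its first vertex and left only at its last. Thus a cycle that
meets both paths contains all $g$ vertices of $C$.

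A cycle that meets only $P$ runs from $z_q$ to $z_{g-1}$ within $V(Z)$. It
cannot use $\rho_1,\dots,\rho_{q-1}$, whose tails precede $z_q$. A cycle that
meets only $P'$ runs from $z_1$ to $z_q$ within $V(Z)$. It cannot use a rung,
since the heads of all rungs follow $z_q$. The only cycles of these two kinds
are therefore
\[
 L=v_1\cdots v_q\,z_q\cdots z_{g-1}\,v_1,
 \qquad
 L'=v_{q+1}\cdots v_g\,z_1\cdots z_q\,v_{q+1},
\]
and both have length $g$. Hence the digirth is $g$, and $\{v_1,z_q\}$ is a
feedback vertex set. No vertex lies on all of $C,L,L'$, so $\tau(B_g)=2$.

Let $S$ be a feedback vertex set and put $j=|S\cap V(Z)|$. If $j=0$, then $S$
covers no slot and $|S|\ge2$. If $j\ge1$, then $S$ meets at most $j$ rungs, and
among these there are at most $j-1$ consecutive pairs. Since $S$ also meets
$C$,
\[
 |S|-e_{Q_g}(S)\ge(j+1)-(j-1)=2.
\]
Thus $\beta(B_g,Q_g)\ge2$. The inequality $\beta(B,Q)\le\tau(B)$ always holds.
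\end{proof}

\subsection{A ring for digirth six}

For $g=6$ the base $B_6$ would only reproduce the known ratio $2/9$. We use a
second base $R$, which carries four ladders of two rungs each. It is modelled
on a coating of a $6$-cycle \cite{DPV}.

Take indices modulo $6$. The digraph $R$ has vertices $a_i,b_i$ and six further
disjoint paths $Z_i$. The path $Z_i$ consists of $\xi_i$ vertices, then a
vertex $u_i$, then $\eta_i$ vertices, where
\[
 (\xi_i,\eta_i)=
 \begin{cases}
 (0,0)&\text{for }i=0,3,\\
 (2,1)&\text{for }i=1,4,\\
 (1,2)&\text{for }i=2,5.
 \end{cases}
\]
Note that $\eta_{i-1}+\xi_i=2$ for all $i$. Add an arc from $a_i$ to the first
vertex of $Z_i$, an arc from the last vertex of $Z_i$ to $a_{i+1}$, and the
arcs
\[
 a_ia_{i+1},\qquad b_{i+1}b_i,\qquad b_{i+1}u_i,\qquad u_ib_i .
\]
For $i\ne0,3$ the path $Z_i$ has four vertices. Add an arc from its first
vertex to its last, and let $\sigma_i$ be the slot formed by this arc and the
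middle arc of $Z_i$. The added arc starts before $u_i$ and ends after $u_i$.
Put $Q_R=\{\sigma_1,\sigma_2,\sigma_4,\sigma_5\}$.

Draw the cycles on the $a_i$ and on the $b_i$ as the two boundaries of an
annulus. Draw $Z_i$ in the annulus alongside $a_ia_{i+1}$, with its added arc,
if any, on the side facing $a_ia_{i+1}$. Join $u_i$ to $b_i$ and $b_{i+1}$ on
the other side. Then $R$ is plane and $Q_R$ is facial.

\begin{lemma}[Ring obstruction]\label{lem:ring}
The digraph $R$ has $30$ vertices and digirth $6$, and
\[
 \beta(R,Q_R)=\tau(R)=6.
\]
\end{lemma}

\begin{proof}
The order is $12+2\cdot1+4\cdot4=30$. A cycle that avoids all $b_i$ passes
through all six $a_i$, and a cycle that avoids all $a_i$ passes through all six
$b_i$.

Consider a cycle $K$ with vertices of both kinds. Suppose that $a_j$ is its
only $a$-vertex, or that $b_j$ is its only $b$-vertex. In either case $K$ must
run from $a_j$ along $Z_j$ to $u_j$ and then to $b_j$, and from $b_j$ to
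$u_{j-1}$ and then along $Z_{j-1}$ to $a_j$. So $K$ contains both $a_j$ and
$b_j$, and its length is $4+\xi_j+\eta_{j-1}=6$. Otherwise $K$ has at least two
$a$-vertices and two $b$-vertices. It also uses two different vertices $u_i$ to
pass from one kind to the other and back. Hence the digirth is $6$. The same
description shows that $\{a_0,a_1,a_2,a_3,a_4,b_5\}$ meets all cycles, so
$\tau(R)\le6$.

Let $S$ be a feedback vertex set, and let $I$ be the set of indices $i$ for
which $S$ misses $Z_i$. Covering $\sigma_i$ takes two vertices of $Z_i$. Hence
each $Z_i$ with $i\notin I$ contributes at least one to $|S|-e_{Q_R}(S)$. It
remains to find $|I|$ vertices of $S$ among the $a_i$ and $b_i$. If $|I|\le1$,
the cycle on the $a_i$ supplies enough. If $|I|\ge2$, let $i\in I$ and let $j$
be the next member of $I$ in cyclic order. There is a cycle that starts at
$u_i$, follows $Z_i$, visits $a_{i+1},\dots,a_j$, follows $Z_j$ to $u_j$, and
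returns through $b_j,\dots,b_{i+1}$. Since $S$ misses $Z_i$ and $Z_j$, it
contains $a_l$ or $b_l$ for some $l$ in the cyclic interval $(i,j]$. These
$|I|$ intervals are disjoint. Therefore $6\le\beta(R,Q_R)\le\tau(R)\le6$.
\end{proof}

\section{The explicit 12-vertex seed}

Let $T$ arise by substituting $\vec C_5$ into the single slot of $(B_5,Q_5)$.
Explicitly, $T$ consists of the cycle $v_1v_2v_3v_4v_5v_1$, the paths
$z_1z_2z_3z_4$ and $s\,u\,t$, and the nine arcs
\[
 v_5z_1,\quad z_4v_1,\quad v_2z_2,\quad z_2v_3,\quad z_1z_4,\quad
 tz_1,\quad tz_2,\quad z_3s,\quad z_4s.
\]

\begin{proposition}[The seed]\label{prop:seed}
The digraph $T$ is planar of digirth $5$, with
\[
 |V(T)|=12,\qquad\tau(T)=3.
\]
It violates \eqref{eq:DPV}.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:planar} and Theorem~\ref{thm:transfer}, using
Lemma~\ref{lem:ladder}. They give planarity, the digirth, and $\tau(T)=2+1$.
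The right side of \eqref{eq:DPV} is $74/25<3$.
\end{proof}

The seed has no handle, so it cannot be substituted into another slot. Its
copies can still be chained by attaching at a pair of vertices, in the manner
of \cite{KVW}.

\begin{proposition}[Digirth five]\label{prop:five}
For every $k\ge1$ some planar digraph of digirth $5$ has $11k+1$ vertices and
feedback vertex number at least $3k$. Hence $c_5\ge3/11$.
\end{proposition}

\begin{proof}
We also maintain a vertex $w$ of in-degree and out-degree one. For $k=1$ take
$T$ with $w=v_4$. Given the $k$th digraph $G$, let $w^-$ and $w^+$ be the
in-neighbour and out-neighbour of $w$. To $G-w$ add a new copy of $T$ and the
arcs
\[
 w^-v_1,\qquad w^-v_2,\qquad v_1w^+,\qquad v_2w^+,
\]
where $v_1,v_2$ belong to the new copy. Its vertex $v_4$ is the next $w$.

The underlying graph is contained in the graph obtained from a $K_4$ on
$\{v_1,v_2,w^-,w^+\}$ by gluing $T$ along $v_1v_2$ and the planar graph
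$(G-w)+w^-w^+$ along $w^-w^+$. So it is planar. A cycle meeting both $G-w$ and
the new copy contains a path from $w^+$ to $w^-$ in $G-w$. This path has at
least four vertices, so the digirth is still $5$.

Let $F$ be a feedback vertex set. If $F$ misses $v_1$ or $v_2$, that vertex and
$G-w$ span a copy of $G$. Then $F$ has at least $\tau(G)$ vertices in $G-w$ and
at least three in the new copy. Otherwise $F$ has at least four vertices in the
new copy, since every cycle of $T$ through $v_1$ contains $v_2$. It also has at
least $\tau(G)-1$ vertices in $G-w$. In both cases $|F|\ge\tau(G)+3$.
\end{proof}

\section{Recursive amplification}

For $g\ge6$ the substitution leaves a new handle, and so it can be repeated.

\begin{construction}[The family $M_k$]\label{con:family}
Fix $g\ge6$. Let $(B,Q)=(R,Q_R)$ if $g=6$, and let $(B,Q)=(B_g,Q_g)$ if
$g\ge7$. Put $M_0=\vec C_g$. To form $M_{k+1}$, take a new copy of $(B,Q)$,
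substitute $M_k$ into one slot, and substitute $\vec C_g$ into every other
slot.
\end{construction}

\begin{lemma}[Handles]\label{lem:handle}
Every $M_k$ is well defined, is planar of digirth $g$, and has a handle.
\end{lemma}

\begin{proof}
This holds for $M_0$. If it holds for $M_k$, then $M_{k+1}$ is defined, and
Lemma~\ref{lem:planar} gives planarity and the digirth. For $g\ge7$ we have
$q+4\le g$. The vertices $v_{q+2}$ and $v_{q+3}$ of the new base are then
incident only with arcs of $C$, so $v_{q+1}v_{q+2}v_{q+3}v_{q+4}$ is a handle.
For $g=6$, three of the four new slots receive $\vec C_6$. Each of these
gadgets is a path on four vertices attached only at its ends, and is therefore
a handle.
\end{proof}

\begin{lemma}[Exact order and feedback number]\label{lem:exact}
For every $k\ge0$,
\[
 |V(M_k)|=g+kN_g,\qquad\tau(M_k)=1+k\alpha_g.
\]
\end{lemma}

\begin{proof}
The case $k=0$ is clear. By Lemmas~\ref{lem:ladder} and~\ref{lem:ring},
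Theorem~\ref{thm:transfer} holds with equality at every step. For $g\ge7$ a
step uses $q-2$ copies of $\vec C_g$, so
\begin{align*}
 \tau(M_{k+1})-\tau(M_k)&=2+(q-2)=\alpha_g,\\
 |V(M_{k+1})|-|V(M_k)|&=(2g-1)+(q-2)(g-2)-2=N_g,
\end{align*}
the second line by \eqref{eq:count}. For $g=6$ the two increments are $6+3=9$
and $30+3\cdot4-2=40$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:handle} and~\ref{lem:exact} supply the digraphs, and letting
$k\to\infty$ gives $c_g\ge\alpha_g/N_g$. Moreover,
\[
 \tau(M_k)-\frac{(g+2)|V(M_k)|-2g}{g^2}
 =k\,\frac{g^2\alpha_g-(g+2)N_g}{g^2}.
\]
The numerator on the right is $324-320=4$ for $g=6$. For $g\ge7$ it equals
$4\alpha_g-g-2$, which is $g-4$ for odd $g$ and $g-6$ for even $g$. It is
positive in every case.
\end{proof}

Together with Proposition~\ref{prop:seed}, this gives the following.

\begin{corollary}
The Dreyer--Pinlou--Valicov conjecture is false for every $g\ge5$. For $g\ge6$
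it remains false if any constant depending on $g$ is added to the right side
of \eqref{eq:DPV}.
\end{corollary}

\section{The upper bound}\label{sec:upper}

We use the Four Colour Theorem and two other known results. The first is the
Lucchesi--Younger theorem \cite{LY}: in a planar digraph, the least number of
arcs meeting all cycles equals the largest number of arc-disjoint cycles. The
second is the following.

\begin{theorem}[Dreyer, Pinlou and Valicov \cite{DPV}]\label{thm:DPV}
Let $D$ be a planar digraph of digirth $g\ge4$ with $n$ vertices and $m$ arcs.
Then $\tau(D)\le(n-2)/(g-2)$. If $D$ is strongly connected, then also
\[
 \tau(D)\le\frac{n-2}{g-3}-\frac{m}{g(g-3)}.
\]
\end{theorem}

Write $\iota(G)=\frac12\sum_v|d_G^+(v)-d_G^-(v)|$ for the \emph{imbalance} of a
digraph $G$.

\begin{lemma}[Imbalance]\label{lem:imbalance}
If $G$ is planar with $m$ arcs and digirth at least $g$, then
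$g\,\tau(G)\le m-\iota(G)$.
\end{lemma}

\begin{proof}
The heads of a set of arcs meeting all cycles form a feedback vertex set. By
the Lucchesi--Younger theorem, $G$ therefore has $\tau(G)$ arc-disjoint cycles.
At most $\min\{d^+(v),d^-(v)\}$ of them pass through a vertex $v$, and these
minima sum to $m-\iota(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $D$ be a counterexample of least order, with $n$ vertices, $m$ arcs and
$\tau=\tau(D)>0$. Since $\tau$ is additive over strong components, $D$ is
strongly connected. The coefficient in the theorem is less than $g-1$, so $D$
has digirth exactly $g$ by the first bound in Theorem~\ref{thm:DPV}.

Call a vertex of total degree at least three a \emph{branch vertex}. Every
cycle contains at least two branch vertices. Otherwise, removing all vertices
of that cycle would lower $n$ by at least $g$ and $\tau$ by at most one, giving
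a smaller counterexample. The arcs of $D$ therefore split into \emph{threads}:
paths joining two distinct branch vertices and containing no other branch
vertex.

Put $r=m-g\tau$ and $h=n-(g-2)\tau$. Lemma~\ref{lem:imbalance} and the second
bound in Theorem~\ref{thm:DPV} give
\begin{equation}\label{eq:rh}
 0\le\iota(D)\le r\le gh.
\end{equation}
Let $b$ be the number of branch vertices, and let $b_3$ of them have degree
three. Then $b_3\le2\iota(D)\le2r$. Summing $\deg(v)-2$ over all vertices gives
$2b-b_3\le2(m-n)$. As $m-n=2\tau+r-h$ and $h\ge0$, it follows that
\begin{equation}\label{eq:b}
 b\le2\tau+2r.
\end{equation}

Call a branch vertex $w$ \emph{symmetric} if, for every other branch vertex
$v$, there are equally many threads from $w$ to $v$ and from $v$ to $w$.
Between each two branch vertices, pair off oppositely directed threads as far
as possible. The pairs are arc-disjoint cycles, so there are at most $m/g$ of
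them. Each pair contains two branch vertices. Each symmetric vertex has even
degree at least four and lies in at least two pairs. Hence at most $m/g$ branch
vertices are symmetric.

The branch vertices and threads form a loopless planar multigraph. Colour it
properly with four colours. Choose one colour uniformly at random, and form $H$
by taking each vertex of that colour independently with probability $1/2$. Let
$D'$ arise from $D$ by deleting $H$ and the internal vertices of all threads
with an end in $H$. Those internal vertices lie on no cycle of $D-H$, so
Lemma~\ref{lem:imbalance} gives
\begin{equation}\label{eq:random}
 g\tau\le g|H|+g\,\tau(D')\le g|H|+|E(D')|-\iota(D').
\end{equation}

We have $\mathbb E|H|=b/8$. The two ends of a thread never both lie in $H$, so
a thread is removed with probability $1/4$. Thus $\mathbb E|E(D')|=3m/4$.

Now let $w$ be a branch vertex that is not symmetric, and choose $v$ with
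unequal numbers of threads to and from $w$. The colour of $v$ is chosen with
probability $1/4$, and then $w\in V(D')$. Condition on this event and on all
choices other than that of $v$. The two outcomes for $v$ give different integer
values of $d^+_{D'}(w)-d^-_{D'}(w)$, so at least one value is nonzero. Hence
$\mathbb E|d^+_{D'}(w)-d^-_{D'}(w)|\ge1/8$, where a deleted vertex counts as
zero. Summing over $w$ gives $\mathbb E\,\iota(D')\ge(b-m/g)/16$.

Take expectations in \eqref{eq:random} and multiply by $16$. With \eqref{eq:b}
and $m=g\tau+r$, we obtain
\[
 16g\tau\le(2g-1)b+\Bigl(12+\frac1g\Bigr)m
 \le(16g-1)\tau+\Bigl(4g+10+\frac1g\Bigr)r.
\]
Therefore $\tau\le(4g+11)r\le g(4g+11)h$ by \eqref{eq:rh}. Since
$n=(g-2)\tau+h$, the digraph $D$ satisfies the theorem, a contradiction.
\end{proof}

\section{Discussion and open problems}

The ladder explains the ratio in Theorem~\ref{thm:main}. For $g\ge7$, each step
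of the construction raises $\tau$ by $\lfloor(g-1)/2\rfloor$. It spends $g-2$
vertices on each of these units, and only one further vertex in total. At the
ratio $(g+2)/g^2$, one further vertex is spent for every $(g+2)/4$ units. Our
family thus needs about half as many extra vertices when $g$ is large.

Theorems~\ref{thm:main} and~\ref{thm:upper} place $c_g$ strictly between
$(g+2)/g^2$ and $1/(g-2)$ for all $g\ge6$, but do not determine it. As
$g\to\infty$ they give
\[
 \frac1g+\frac2{g^2}+\frac{2}{g^3}-O(g^{-4})
 \;\le\;c_g\;\le\;
 \frac1g+\frac2{g^2}+\frac{4}{g^3}+O(g^{-4}).
\]
The following questions remain.

\begin{enumerate}
\item Is $c_g=(g-1)/(g^2-3g+4)$ for odd $g$? At $g=3$ this formula gives $1/2$,
the value in Albertson's question. At $g=5$ it gives $2/7$, which our
construction does not reach because the seed has no handle.

\item Is the coefficient $2$ of $g^{-3}$ in the lower bound correct? The saving
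in Theorem~\ref{thm:upper} has order $g^{-4}$ and does not affect this term.

\item Does \eqref{eq:DPV} hold for $g=3$ and $g=4$? For these values the ladder
has a single rung and offers no slot.
\end{enumerate}

\section{Acknowledgments and AI disclosure}

The scheme of a terminal profile, a transfer law and a selectively decorated
base is due to Jung \cite{Jung}. The debts to \cite{DPV} and \cite{KVW} are
indicated where they occur. This paper was produced by an AI system. No proof
depends on a computer calculation, and the counterexamples do not depend on any
cited theorem.

\end{document}
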